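# Stable trapping of light around a distorted static black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Schwarzschild black hole distorted by an external quadrupole field of moment $q$, and we let geodesics leave its equatorial plane. Bound equatorial orbits, stable within that plane, are known to disappear below $q_{\min}\approx-0.021$, and the effective potential for light is known to have no well. We prove that nevertheless, for **every** $q<0$, a nonempty open set of null geodesics stays forever in a bounded region outside the horizon. The same holds for timelike geodesics. For $q_{\min}<q<0$ the trapped rays surround an eccentric equatorial orbit. For $q\le q_{\min}$ they lie on one side of the equatorial plane. Thus $q_{\min}$ is not a threshold for stable bound motion.

## I. INTRODUCTION

A Schwarzschild black hole holds light only on its photon sphere, and it does so unstably. Stable trapping, in which a whole open set of rays is held, is usually traced to a well in an effective potential, as in the electrovacuum examples of [1, 2]. Stable nonplanar photon orbits have also been found numerically in the presence of matter fields [3]. Dolan and Shipley showed that a stationary axisymmetric vacuum has no potential well for light [1] (see also [4]).

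Shoom, Walsh and Booth [5] studied equatorial geodesics of a static black hole [6] with a quadrupole distortion $q$. They found bound timelike orbits for $q_{\min}<q\le q_{\max}$, where $q_{\min}\approx-0.0210$ and $q_{\max}$ is small and positive. They also found a "corridor of light" of bound null orbits for $q_{\min}<q<0$. These results concern stability within the plane.

The vertical stability of circular orbits is treated in [7, 8]. Grover et al. [9] classified all the light rings and found that the ring at the centre of the corridor is vertically unstable. Shoom [10] found numerically a fractal boundary between capture and escape. To our knowledge, it has not been shown that any ray in this space-time is stably trapped, or that stable bound motion survives for $q\le q_{\min}$.

We settle both questions.

> **Main result.** For every $q<0$ there is a nonempty open set of null geodesics that remain, for all past and future time, in a compact region of space outside the horizon. There is also a nonempty open set of such timelike geodesics. Both statements persist under sufficiently small changes of the multipole moments, even or odd.

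This removes the lower bound $q_{\min}$ from both ranges of [5]. It also replaces stability within the plane by confinement under all small changes of the initial data. There is no conflict with [1], because the rays are held by invariant tori rather than by a potential well.

The idea is to follow a periodic orbit that locally minimizes the Jacobi length, to prove that it cannot do so for all impact parameters, and to find invariant tori where it stops doing so. We use the classical variational theory of librations [11, 12], Moser's twist theorem [13], and a rescaling near a parabolic fixed point in the spirit of Simó [14]. Changes of stability of orbits approaching a saddle, as in Sec. VI A, were studied in [15]. The main new step is a set of bounds that keeps the orbit from escaping to the singular infinity of the metric.

Sections II–IV give the metric, the geodesic equations and the effective potential. Section V derives the bounds, and Sec. VI proves the main result. The tori are constructed in the Appendix. We set $G=c=1$ and take the black hole mass parameter to be 1.

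## II. METRIC OF A DISTORTED STATIC BLACK HOLE

Put $k=-q>0$. Up to constant rescalings, the metric of [5] is

$$ds^2=-e^{2\psi}dt^2+e^{-2\psi}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right].$$

Here $\rho^2=(x^2-1)(1-y^2)$ and $z=xy$, the horizon is at $x=1$, and

$$\psi=\tfrac12\ln\frac{x-1}{x+1}+U,\qquad \gamma=\tfrac12\ln\frac{x^2-1}{x^2-y^2}+V,$$

$$U=k\left(\tfrac12\rho^2-z^2\right),\qquad V=2kx(1-y^2)+k^2\rho^2\left(\tfrac14\rho^2-2z^2\right).$$

We work in the half-plane $\rho>0$, with $\mathbf r=(\rho,z)$, $r=|\mathbf r|$, and its flat operators $\nabla$ and $\Delta$. The vacuum equations are

$$\Delta\psi=-\psi_\rho/\rho,\qquad \gamma_\rho=\rho(\psi_\rho^2-\psi_z^2),\qquad \gamma_z=2\rho\psi_\rho\psi_z. \tag{1}$$

They imply

$$\Delta\gamma=-|\nabla\psi|^2,\qquad |\nabla\gamma|=\rho|\nabla\psi|^2,\qquad \nabla\gamma\cdot\nabla\psi=\rho\psi_\rho|\nabla\psi|^2. \tag{2}$$

As $r\to\infty$, we have $\psi=U+O(1/r)$ and

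$$\psi_\rho=k\rho\,[1+O(r^{-3})],\qquad \psi_z=-2kz\,[1+O(r^{-3})],\qquad \gamma=k^2\rho^2\left(\tfrac14\rho^2-2z^2\right)+O(r). \tag{3}$$

## III. GEODESIC EQUATIONS

Let $b>0$ be the ratio of angular momentum to energy, and $\mu$ the ratio of rest mass to energy. Use the parameter $\tau$ defined by $dt=e^{2\gamma-4\psi}d\tau$. The geodesic equations become

$$\ddot{\mathbf r}=\tfrac12\nabla N,\qquad |\dot{\mathbf r}|^2=N,\qquad N=e^{2\gamma}\left(e^{-4\psi}-\frac{b^2}{\rho^2}-\mu^2e^{-2\psi}\right). \tag{4}$$

We take $\mu=0$ until Sec. VI C. Define

$$h=\rho e^{-2\psi},\qquad u=\ln h,\qquad F=\gamma-2\psi,\qquad n=e^F,\qquad \beta=b^2/h^2.$$

Then $N=n^2(1-\beta)$ and

$$\ddot{\mathbf r}=n^2\left[(1-\beta)\nabla F+\beta\nabla u\right]. \tag{5}$$

Motion takes place where $h\ge b$. We call the curve $h=b$ the *wall*. The equilibria of (4) are the light rings, that is, the critical points of $h$ lying on the wall. We call $b$ *regular* if it is not a critical value of $h$.

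Away from the wall, trajectories are geodesics of the Jacobi metric $dS^2=N|d\mathbf r|^2$, and $dS=N\,d\tau$ along them. Since $\int N\,d\tau$ vanishes only on equilibria, compactness gives the following fact.

**(L)** Let $b$ range over a compact interval, and take a compact set containing no equilibrium for these $b$. Trajectory arcs in that set of a given duration have Jacobi length bounded below by a positive constant. Since the speed is bounded, the same holds for arcs of a given Euclidean length.

## IV. EFFECTIVE POTENTIAL

The effective potential for light is proportional to $h^{-2}$. By (1), $\Delta u=-u_\rho/\rho$. The maximum principle therefore shows that **$h$ has no closed level curve**.

We now recall the classification of light rings [9], in the form we need. One has

$$u_x=\frac{x-2}{x^2-1}+2kx(3y^2-1),\qquad u_y=y\left[2k(3x^2-1)-\frac1{1-y^2}\right].$$

Equatorial rings satisfy $k=(x-2)/[2x(x^2-1)]$. The right side has a single critical point for $x>1$. It is a maximum, with value $k_c=-q_{\min}$, at the root $x_c\approx2.879$ of $x^3-3x^2+1$.

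Any other ring lies on the curve

$$\Gamma:\quad 2k(3x^2-1)(1-y^2)=1,$$

where $u$ has its maximum for fixed $x$. Along $\Gamma$,

$$\frac{du}{dx}=4x\,[k-\tilde k(x)],\qquad \tilde k=\frac{3x^2-x-1}{2x(x^2-1)(3x^2-1)}.$$

The function $\tilde k$ decreases strictly from $+\infty$. Indeed, $\tilde k'<0$ is equivalent to the product of the inequalities $x<3x^2-x-1$ and $(x^2-1)(3x^2+1)<(3x^2-1)^2$, both true for $x>1$. Also $\tilde k(x_c)=k_c$. At a root of $\tilde k=k$ one has $1-y^2=x(x^2-1)/(3x^2-x-1)$, which is at most 1 exactly when $x\le x_c$. There are therefore two cases.

**$k<k_c$.** There are two rings, both equatorial. Along the equator, $h$ has a nondegenerate minimum $b_{\rm in}$ at the inner ring and a nondegenerate maximum $b_{\rm out}$ at the outer ring. At both rings $u_{zz}=-u_{\rho\rho}$.

**$k\ge k_c$.** The function $h$ decreases strictly along the equator. There is exactly one ring in $z\ge0$, and it is equatorial only if $k=k_c$. At this ring, $h|_\Gamma$ takes its minimum value $b_c$. Points with $h<b_c$ lie arbitrarily near the ring on both sides of $\Gamma$.

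In the second case, every $b<b_c$ is regular and the forbidden region $h\le b$ misses $\Gamma$. We call its part with $2k(3x^2-1)(1-y^2)>1$ the *outer* part, and the rest the *polar* part. On the outer side of $\Gamma$, the function

$$h=(1-y^2)^{1/2}(x+1)^{3/2}(x-1)^{-1/2}e^{-2U}$$

has a positive lower bound on bounded sets. Thus **the outer part recedes to infinity as $b\to0$.**

## V. LIBRATING ORBITS

A *libration* is a nonconstant trajectory $\mathbf r(\tau)$, $0\le\tau\le T$, that is at rest at its two ends and nowhere between. It runs from wall to wall and extends to an orbit of period $2T$. We write $\ell$ for its Jacobi length.

By reflection symmetry and uniqueness of solutions, a libration in $z\ge0$ is either equatorial or lies in $z>0$. Equatorial librations exist only for $k<k_c$ and $b_{\rm in}<b<b_{\rm out}$. They are the bound orbits of the corridor of [5], and they fill a bounded set.

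### A. Neighbouring trajectories

Let $\mathbf e$ and $\boldsymbol\nu$ be the unit tangent and normal of a libration, with $\dot{\mathbf e}=\omega\boldsymbol\nu$. Write a variation at fixed $b$ as $\eta\boldsymbol\nu+a\mathbf e$. The linearized constraint gives $\dot a=2\omega\eta+a\dot N/(2N)$. The normal part of the linearized equation of motion is then

$$\ddot\eta+Q\eta=0,\qquad Q=3\omega^2-\tfrac12N_{\nu\nu}, \tag{6}$$

where $N_{\nu\nu}$ is the Hessian of $N$ in the direction $\boldsymbol\nu$. Near an end, the trajectory is a regular analytic curve in the square of the elapsed time. Hence $Q$ is analytic and even about both ends.

Let $\eta_1$ and $\eta_2$ solve (6) with $\eta=1$, $\dot\eta=0$ at $\tau=0$ and at $\tau=T$ respectively. They describe the neighbouring trajectories released from rest on the two walls.

We call the libration *taut* if

$$I[\eta]=\int_0^T(\dot\eta^2-Q\eta^2)\,d\tau\ge0$$

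for all $\eta$, with no boundary conditions imposed. In that case $\eta_1,\eta_2>0$ on $[0,T]$, by Sturm's theory.

Now suppose only that $\eta_1>0$ on $[0,T/2]$ and $\eta_2>0$ on $[T/2,T]$. This is an open condition. Let $\Sigma$ be a short segment normal to the libration at $\tau=T/2$, with arclength coordinate $\xi$. For nearby $b$, each point of $\Sigma$ is reached by one nearby trajectory from each wall. Let $S_1(\xi,b)$ and $S_2(\xi,b)$ be their Jacobi lengths, and put

$$f=S_1+S_2.$$

These functions are analytic. Below, a prime denotes $\partial_\xi$.

By the first variation formula, $S_i'$ is the component along $\Sigma$ of the arriving velocity. So the critical points of $f$ are exactly the nearby librations. At the original libration,

$$f''=\frac{\dot\eta_1}{\eta_1}-\frac{\dot\eta_2}{\eta_2}\quad\text{at }\tau=\frac T2,\qquad \partial_bf=\frac12\int_0^T\partial_bN\,d\tau. \tag{7}$$

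Integration by parts gives

$$I[\eta]=\int_0^{T/2}\Big(\dot\eta-\frac{\dot\eta_1}{\eta_1}\eta\Big)^2d\tau+\int_{T/2}^{T}\Big(\dot\eta-\frac{\dot\eta_2}{\eta_2}\eta\Big)^2d\tau+f''\,\eta(T/2)^2.$$

Thus, whenever $f$ is defined, **the libration is taut if and only if $f''\ge0$.**

The sign of $f'$ is the sign of the angle between the two families of trajectories. Along a given trajectory this angle vanishes either everywhere or nowhere. So being a strict local minimum of $f$ does not depend on the position of $\Sigma$.

### B. Bounds on taut librations

Fix $\bar b$ and consider librations in $z\ge0$ with $b\le\bar b$. Constants may depend on $k$ and $\bar b$.

**(B1) Librations stay away from the horizon.**

Use the conformal coordinates $(\operatorname{arccosh}x,\arccos y)$. After a change of parameter, (5) keeps its form, with $n^2$ replaced by

$$\tilde n^2=(x+1)^3(x-1)^{-1}e^{2V-4U}.$$

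Both $\partial_x\ln\tilde n$ and $u_x$ equal $-1/[2(x-1)]+O(1)$ near $x=1$. So $x$ cannot have a minimum there along a trajectory. Hence $x\ge x_0>1$ on every libration.

**(B2) There is a constant $Z$ such that $z<\rho^2+Z$ on every libration.**

Put $W=z-\rho^2$. By (1) and (3), when $W$ is large,

$$\nabla u\cdot\nabla W=-2\psi_z+4\rho\psi_\rho-2\ge3kz,$$

$$\nabla F\cdot\nabla W=-2\psi_z+4\rho\psi_\rho+2\rho^2\left(\psi_z^2-\psi_\rho^2+\psi_z\psi_\rho/\rho\right)\ge3kz.$$

Since $\dot\rho^2\le n^2$, Eq. (5) gives $\ddot W\ge n^2(3kz-2)>0$. This cannot hold at the maximum of $W$ on a periodic orbit. In particular, $r\to\infty$ on librations forces $\rho\to\infty$.

**(B3) The ends of taut librations lie in a bounded set, uniformly in $0<b\le\bar b$.**

Suppose that a sequence of ends tends to infinity. We may assume that the librations lie in $z>0$ and start at these ends. There $\rho\to\infty$, and $h\le\bar b$ gives $2z^2\le\rho^2$. After passing to a subsequence, one of two cases holds.

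*Case 1: $z\le\rho/4$ at the ends.* Put $\zeta=3\ln\rho+\ln z$. By (1) and (3), as $\rho\to\infty$,

$$\nabla u\cdot\nabla\zeta=-2k+o(1),\qquad \nabla F\cdot\nabla\zeta=-k^2(\rho^2+12z^2)+O(1).$$

Also $3\dot\rho^2/\rho^2+\dot z^2/z^2\ge\dot\zeta^2/4$. Hence there is a $\rho_1$ such that

$$\ddot\zeta\le-\tfrac14\dot\zeta^2-kn^2\qquad\text{for }\rho\ge\rho_1. \tag{8}$$

Initially $\dot\zeta=0$. So $\dot\zeta<0$ afterwards as long as $\rho\ge\rho_1$, and the trajectory cannot stop there. It therefore reaches $\rho=\rho_1$ at a first time $\tau_2$. Let $\tau_1<\tau_2$ be the last earlier time at which $\rho=\rho_1+1$.

Between these times the trajectory lies in a fixed compact set, by (B2). Thus $\tau_2-\tau_1\ge c>0$. Since $\dot\zeta$ stays finite up to $\tau_2$, the first term on the right of (8) forces $|\dot\zeta(\tau_1)|\le4/c$.

The second term gives

$$|\dot\zeta(\tau_1)|\ge k\int_0^{\tau_1}n^2d\tau\ge k\int n\,|d\mathbf r|.$$

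On the unit disc about the starting point, (3) gives $F\ge k^2\rho^4/8-O(\rho^3)$. The last integral therefore tends to infinity, a contradiction.

*Case 2: $z\ge\rho/4$ at the ends.* Magnify a neighbourhood of the end by the factor $|\nabla\gamma|\sim r^3$. Use a coordinate $v$ along $\nabla u$ and a coordinate $w$ perpendicular to it. Multiplying $N$ by a positive constant only rescales $\tau$. After doing so and passing to a subsequence, $N=e^{2\gamma}\rho^{-2}(h^2-b^2)$ converges with all derivatives on bounded sets to

$$N_0=v\,e^{2(-Av+Bw)},\qquad A^2+B^2=1.$$

By (2) and (3), $A=\lim\rho/\sqrt{\rho^2+4z^2}$. Hence $1/3\le A^2\le4/5$, and we may take $B>0$.

Consider the trajectory of $N_0$ released from the origin. It never stops again, since $\ddot w=BN_0>0$. Let $\alpha$ be its angle with the $v$-axis and $\sigma$ its Euclidean arclength. Then

$$\frac{dv}{d\sigma}=\cos\alpha,\qquad \frac{d\alpha}{d\sigma}=\Big(A-\frac1{2v}\Big)\sin\alpha+B\cos\alpha. \tag{9}$$

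Translation in $w$ multiplies $N_0$ by a constant, so it maps trajectories to trajectories. Hence $\eta_1=\cos\alpha$.

Suppose that $\alpha$ stays in $(0,\pi/2)$, so that $v$ increases.

- If $v\to\infty$, then $d\alpha/d\sigma$ is eventually bounded below by a positive constant. This is impossible.
- Otherwise $(v,\alpha)$ tends to the equilibrium $(1/(2A),\pi/2)$ of (9). Its characteristic equation is $\lambda^2+B\lambda+2A^2=0$, and $B^2<8A^2$. The equilibrium is a focus, so $\alpha$ crosses $\pi/2$. This is again a contradiction.

Thus $\eta_1$ has a zero, which is simple by (6). By smooth dependence, the librations far along our sequence also have a zero of $\eta_1$ before they stop. They are not taut, and (B3) follows.

**(B4) For each $b_1>0$, taut librations with $b_1\le b\le\bar b$ lie in a fixed compact subset of $\rho>0$.**

The Gaussian curvature $K$ of the Jacobi metric is $-\Delta\ln N/(2N)$. By (1) and (2),

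$$NK=|\nabla\psi|^2-\frac{2\psi_\rho}{\rho}+\frac{\beta}{1-\beta}\left[\frac{u_\rho}{\rho}+\frac{2|\nabla u|^2}{1-\beta}\right].$$

By (3), $NK\ge1$ when $\rho$ is large. Moreover, $h\ge b_1$ implies $\rho^2\le3z^2$ for large $\rho$, and then

$$F\le-\tfrac54k^2\rho^2z^2+O(z^2).$$

Using (B2) and (B3), choose $R$ beyond all ends and all light rings, and so large that $NK\ge1$ and $N\le1$ on the part of any libration with $r\ge R$.

Suppose a taut libration reaches $r_{\max}>R+1$. Take the arc in $r\ge R$ that contains its farthest point. The function $J=\sqrt N\,\eta_1$ is a positive Jacobi field, so $m=J^{-1}dJ/dS$ satisfies

$$dm/dS=-K-m^2\le-m^2.$$

By (L), the first and last crossings of $R\le r\le R+1$ have Jacobi length at least some $c>0$. Since $m$ stays finite, $m\le1/c$ at the end of the first crossing and $m\ge-1/c$ at the start of the last. Between these two points,

$$\frac2c\ge\int K\,dS=\int\frac{NK}{\sqrt N}\,|d\mathbf r|\ge2(r_{\max}-R-1).$$

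This bounds $r_{\max}$. Finally, (B1) and $h\ge b_1$ keep $\rho$ away from zero.

### C. Compactness

**(C1) Take taut librations in $z\ge0$ whose lengths are bounded and whose values of $b$ tend to a regular value. A subsequence converges to a taut libration.**

By (B4) and (L),

$$T\le C(1+\ell). \tag{10}$$

Also $T$ is bounded below, because $\nabla N\ne0$ on the wall. So a subsequence converges to a nonconstant trajectory at rest at both ends.

The inequality $I[1]\ge0$ gives a uniform bound on $\int\omega^2d\tau$. If the limit had an interior rest point, the approximating directions would turn through almost $\pi$ in an arbitrarily short time. This would violate the bound. So the limit is a libration, and $I\ge0$ passes to the limit.

**(C2) For a taut libration in $z\ge0$ with regular $b$, the function $f(\cdot,b)$ is not constant.**

Suppose it is constant. Then all nearby points of the starting wall release librations with $f''=0$. These are taut and have the same length $\ell$.

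Move the starting point along the wall, within $z>0$, in a direction in which it never reaches the equator. Such a direction exists, since otherwise an arc of the wall and its mirror image would form a closed level curve. The nearby librations lie in $z>0$. If the original libration is equatorial, this follows from $\eta_1>0$.

The family can be continued indefinitely. Indeed, at a limiting position (C1) gives a taut libration. Its function $f$ has critical points accumulating at $0$, so it too is constant.

Thus an entire half of a regular level curve of $h$ stays in the compact set of (B4). That level curve must be closed, contrary to Sec. IV.

## VI. TRAPPED GEODESICS

We use the following criterion, which is derived in the Appendix.

**(T)** Suppose a taut libration at $b=b_*$ has $f''(0,b_*)=0$, and $f(\cdot,b_*)$ is not constant. Suppose also that $f(\cdot,b_j)$ has strict local maxima $\xi_j\to0$ for a sequence $b_j\to b_*$. Then a nonempty open set of null geodesics stays near the libration for all time. This persists under sufficiently small smooth changes of $N$ near the libration.

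### A. Null geodesics for $q_{\min}<q<0$

Consider the equatorial librations, $b_{\rm in}<b<b_{\rm out}$. On them $Q=-N_{zz}/2$. At a light ring, $N_{zz}=2n^2u_{zz}=-2n^2u_{\rho\rho}$.

For $b$ near $b_{\rm out}$, the libration is close to the outer ring. There $Q<0$, so it is taut.

As $b$ decreases to $b_{\rm in}$, the libration spends an arbitrarily long time near the inner ring. There $Q$ exceeds a positive constant. A test function supported on this stretch makes $I<0$, so the libration is not taut.

Let $b_*\in(b_{\rm in},b_{\rm out})$ be the infimum of the values for which the libration is taut. It is taut at $b_*$, and $f''(0,b)<0$ for $b$ slightly below $b_*$. By continuity, $f''(0,b_*)=0$. By (C2), $f(\cdot,b_*)$ is not constant. So (T) applies with $\xi_j=0$.

Thus the corridor contains eccentric orbits that are surrounded by an open set of trapped rays, although its central ring is unstable.

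### B. Null geodesics for $q\le q_{\min}$

*A shortest libration.* Take small discs $D'\subset D$, of different radii, centred on the light ring in $z\ge0$. If $k>k_c$, take $D$ inside $z>0$. For $b<b_c$, let $d_o$ and $d_p$ be the Jacobi distances, within $D$, to the outer and polar parts of the forbidden region.

As $b\to b_c$, the distance $\ell_0$ between the two parts tends to zero. On $\Gamma\cap(D\setminus D')$, however, $d_o$ and $d_p$ stay bounded below. Every curve joining the two parts crosses $\Gamma$. So for some $b_0$ slightly below $b_c$, the sum $d_o+d_p$ attains the value $\ell_0$ at a point of $\Gamma\cap D'$.

The usual Hopf–Rinow argument gives a geodesic from this point along which $d_o$ decreases at unit rate. By (L), it is too short to come near $\partial D$, and it reaches a wall in finite $\tau$. That wall is the outer one, since otherwise the two parts would be closer than $\ell_0$. The same argument applies to $d_p$. By minimality, the two pieces join smoothly into a shortest libration.

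If $k=k_c$, replacing $z$ by $|z|$ gives another shortest curve, which must also be smooth. There are no equatorial librations. Hence in all cases we may take the libration in $z>0$, starting on the outer wall.

A shortest geodesic has no interior focal point. We apply this to the smooth wave fronts just off each wall, and obtain $\eta_1>0$ on $[0,T)$ and $\eta_2>0$ on $(0,T]$. So $f$ is defined, and $f\ge\ell_0=f(0,b_0)$. The libration is therefore taut. By (C2) and analyticity, it is a strict local minimum of $f$.

*Continuation.* By (B3), and because the outer wall recedes to infinity, there is a $b_1\in(0,b_0)$ such that no taut libration in $z>0$ with $b\le b_1$ starts on the outer wall.

By (B4), (7) and (10), there is a constant $C_1>0$ such that all taut librations in $z>0$ with $b_1\le b\le b_0$ satisfy

$$|\partial_bf|\le C_1(1+\ell).$$

Let $\mathcal S$ be the set of taut librations in $z>0$, with $b\le b_0$, that start on the outer wall, are strict local minima of $f$, and satisfy

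$$1+\ell\le(1+\ell_0)\,e^{2C_1(b_0-b)}. \tag{11}$$

This set contains the libration just constructed, and $b>b_1$ on it.

Every element of $\mathcal S$ can be continued to smaller $b$. Indeed, for $\tilde b$ slightly below $b$, the function $f(\cdot,\tilde b)$ has a local minimum near $0$. It gives a taut libration, and the minimum is strict by (C2). Its length is at most

$$f(0,\tilde b)\le\ell+C_1(1+\ell)(b-\tilde b)+o(b-\tilde b),$$

so (11) is preserved.

Let $b_*\ge b_1$ be the infimum of $b$ on $\mathcal S$. By (11) and (C1), elements of $\mathcal S$ with $b_j\to b_*$ converge to a taut libration. It lies in $z>0$, starts on the outer wall, and satisfies (11). It cannot be a strict local minimum of $f$, since we could then continue it below $b_*$.

It follows that $f''(0,b_*)=0$. By (C2) and analyticity, $f(\cdot,b_*)$ decreases strictly away from $0$ on at least one side, say for small $\xi>0$. On the other hand, $f(\cdot,b_j)$ has strict local minima tending to $0$.

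For each small $\delta>0$ and all large $j$, we have $f'(\delta,b_j)<0$. So $f(\cdot,b_j)$ has a strict local maximum between its minimum and $\delta$. Letting $\delta\to0$ along a subsequence, we obtain all the hypotheses of (T).

Thus an open set of rays is trapped for every $q\le q_{\min}$. These rays remain in $z>0$, and their mirror images remain in $z<0$.

### C. Timelike geodesics and other distortions

By (4), a small $\mu>0$ changes $N$ by a small smooth amount near the libration. The persistence in (T) gives trapping for open sets of values of $b$, of $\mu>0$, and of initial data. This is an open set of timelike geodesics.

A sufficiently small change of finitely many multipole moments also changes $N$ by a small smooth amount there. The persistence in (T) does not require reflection symmetry, so odd moments are allowed. This completes the proof of the main result.

## VII. CONCLUSION

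Every negative quadrupole distortion of a Schwarzschild black hole, however strong, traps open sets of light rays and of massive particles. The value $q_{\min}$ found in [5] marks the end of bound *equatorial* motion only. Below it, trapping continues in two regions on opposite sides of the equatorial plane. The result also shows that the absence of stable light rings in vacuum [1, 4] does not exclude stable trapping of light.

The proof gives no estimate of the size of the trapped set, and the massive particles it produces are highly relativistic. It says nothing about $q>0$. Finally, a distorted black hole is a local solution. The result applies to a model with material sources when the trapped region lies in the vacuum zone where this metric is sufficiently accurate.

## APPENDIX: INVARIANT CURVES

We derive (T) from Moser's small twist theorem [13], in the following form. Let $\Omega$ be smooth, with $d\Omega/d\mathcal I\ne0$ on a closed interval. Consider maps of the corresponding annulus,

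$$\theta\mapsto\theta+\epsilon\,[\Omega(\mathcal I)+\varphi_1],\qquad \mathcal I\mapsto\mathcal I+\epsilon\,\varphi_2,\qquad 0<\epsilon\le1,$$

under which every closed curve encircling the annulus meets its image. There are an integer $l$ and a positive bound, both independent of $\epsilon$, such that the map has an invariant curve encircling the annulus whenever the $C^l$ norms of $\varphi_1$ and $\varphi_2$ are below that bound.

**The return map.** Consider states on $\Sigma$ moving towards the second wall. Use the canonical coordinates $\xi$ and $P=p-S_1'$, where $p$ is the velocity component along $\Sigma$. The return map over a full period is analytic and preserves area.

This map equals $R_1\circ R_2$. Here $R_2$ follows a state forward to its next crossing of $\Sigma$ and reverses the velocity, and $R_1$ does the same backward in time. Both maps reverse area. The map $R_1$ fixes the curve $P=0$ pointwise, and $R_2$ fixes the curve $P+f'=0$ pointwise. Hence

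$$R_2=\mathrm{id}+(P+f')\,(g_1,g_2),\qquad R_1=\mathrm{id}+P\,(g_3,g_4),$$

with analytic functions $g_i$. Their determinants equal $-1$, which on the fixed curves gives

$$g_2=-2-f''g_1+O(P+f'),\qquad g_4=-2+O(P).$$

The return map therefore has the form

$$\xi\mapsto\xi+\alpha_1P+\alpha_2f',\qquad P\mapsto P+\alpha_3P+\alpha_4f'. \tag{A1}$$

The coefficients are analytic, $\alpha_3=O(|P|+|f'|+|f''|)$, and $\alpha_4=2$ at the base point $(\xi,P,b)=(0,0,b_*)$.

Since $f''(0,b_*)=0$, the solutions $\eta_1$ and $\eta_2$ are proportional. So $\eta_1$ is positive and $2T$-periodic. Reduction of order in (6) then gives, at the base point,

$$\alpha_1=\kappa:=\eta_1(T/2)^2\int_0^{2T}\eta_1^{-2}\,d\tau>0.$$

**Rescaling.** The function $f'(\cdot,b_*)$ has a zero of finite order, at least two, at $0$. By the Weierstrass preparation theorem, $f'(\cdot,b_j)$ is a nonvanishing factor times a polynomial of that degree whose complex zeros tend to $0$. Pass to a subsequence on which $\xi_j$ is a zero of fixed multiplicity $M$. This multiplicity is odd.

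Choose scales $\delta_j\to0$ as follows.

- If $M=1$, let $\delta_j$ be the distance from $\xi_j$ to the nearest other complex zero.
- If $M\ge3$, let $\delta_j$ be negligible compared with the distances to any other zeros.

Put

$$\epsilon_j^2=\delta_j^{M-1}\,|\partial_\xi^{M+1}f(\xi_j,b_j)|/M!.$$

Cauchy's estimate for $f''$ shows that $\epsilon_j\to0$. Along a subsequence, locally uniformly in complex $X$,

$$-\frac{f'(\xi_j+\delta_jX,b_j)}{\delta_j\epsilon_j^2}\longrightarrow g(X)=X^M\prod_i\Big(1-\frac X{X_i}\Big),\qquad |X_i|\ge1.$$

In both cases $g$ is a real polynomial of degree at least two.

Set $\xi=\xi_j+\delta_jX$ and $P=\delta_j\epsilon_jY$. Then $\alpha_3=O(\delta_j\epsilon_j+\epsilon_j^2)=o(\epsilon_j)$, and (A1) becomes

$$X\mapsto X+\epsilon_j[\kappa Y+o(1)],\qquad Y\mapsto Y+\epsilon_j[-2g(X)+o(1)]. \tag{A2}$$

The errors tend to zero on bounded complex sets, and hence with all derivatives.

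**The twist.** To leading order, (A2) is the time-$\epsilon_j$ flow of

$$H=\tfrac12\kappa Y^2+2\int_0^Xg.$$

This Hamiltonian has a strict minimum at the origin. The period of the surrounding orbits is not constant:

- If $g$ has another real zero, the period diverges as the orbits approach the first critical level.
- Otherwise the potential is a single well of degree at least four, and the period tends to zero at high energy.

So on some annulus the action-angle variables of $H$ have $d\Omega/d\mathcal I\ne0$. In these variables, (A2) has the form required by Moser's theorem, with $\varphi_1,\varphi_2\to0$ in $C^l$. The intersection property follows from area preservation on the enclosed disc.

Fix a large $j$. The return map has an invariant curve in the annulus, and the disc bounded by that curve is invariant. Every orbit starting inside the inner boundary of the annulus therefore stays near the libration for all past and future time.

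For this fixed $j$, the hypotheses of Moser's theorem continue to hold for all $b$ near $b_j$ and under sufficiently small smooth changes of $N$. The trapped initial data thus contain an open set in the reduced phase space, for each $b$ in an interval, and this set varies continuously with $b$. Since $t$, $\phi$ and the energy scale are arbitrary, they contain an open set of geodesics. This proves (T).
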